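\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\load}{\operatorname{load}}

\title{On the order of sparse universal graphs for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bergold, Ir\v{s}i\v{c}, Lauff, Orthaber, Scheucher and Wesolek constructed planar graphs of polynomial order that contain every $n$-vertex tree. We show that order $n^{1+o(1)}$ cannot be achieved in any proper minor-closed class. For planar graphs, we raise the lower bound from $\Omega(n\ln n)$ to $\Omega(n^{1.29})$. We also determine the asymptotic trade-off between order and sparsity. If $d\to\infty$ and $d\le \ln n$, then the smallest graph of treewidth at most $d$ containing every $n$-vertex tree has $\frac1e\, n^{1+(1+o(1))/d}$ vertices. The same formula holds for $d$-degenerate graphs and for $K_{d+2}$-minor-free graphs.
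\end{abstract}

\section{Introduction}

Let $\mathcal F$ be a family of graphs. A graph $G$ is $\mathcal F$-universal if each member of $\mathcal F$ is isomorphic to a subgraph of $G$. Universal graphs with few edges are known for graphs of bounded degree \cite{AC}, planar graphs \cite{EJM}, proper minor-closed classes \cite{DGJMMW} and trees of bounded degree \cite{BCLR}, among other families.

For the family $\mathcal T_n$ of all $n$-vertex trees, Chung and Graham \cite{CG78,CG83} showed that the minimum number of edges is $\Theta(n\ln n)$; see \cite{FHT} for a corrected proof of the upper bound. By results of Gy\H{o}ri, Li, Salia and Tompkins \cite{GLST} and of He, Salia and Tompkins \cite{HST}, this minimum is now known to be $(1+o(1))n\ln n$.

Much less is known when the universal graph must itself belong to a sparse class. The quantity to minimize is then the number of vertices. By work of Gol'dberg and Livshits \cite{GL} and of Chung, Graham and Coppersmith \cite{CGC}, the smallest $\mathcal T_n$-universal tree has $n^{\Theta(\ln n)}$ vertices. Bergold, Ir\v{s}i\v{c}, Lauff, Orthaber, Scheucher and Wesolek \cite{BILOSW} found that polynomially many vertices suffice for outerplanar graphs. Bastide, Esperet, Groenland, Hilaire, Rambaud and Wesolek \cite{BEGHRW} gave a construction of polynomial order and bounded treewidth for every class of bounded treewidth. If $p(n)$ denotes the minimum order of a planar $\mathcal T_n$-universal graph, then the edge bound and the construction in \cite{BILOSW} give
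\begin{equation}\label{eq:known}
\Omega(n\ln n)\le p(n)\le O(n^{2.624}).
\end{equation}
To our knowledge, no better lower bound was known. This leaves open whether trees have universal graphs of order $n^{1+o(1)}$ that are planar, or that at least exclude some fixed minor. We show that they do not.

\begin{theorem}\label{thm:fixed}
Every planar $\mathcal T_n$-universal graph has $\Omega(n^{1.29})$ vertices, and every outerplanar one has $\Omega(n^{1.45})$ vertices. For each fixed $d\ge1$, every $d$-degenerate $\mathcal T_n$-universal graph has $\Omega\big(n^{1+1/(d+\ln(d+1))}\big)$ vertices.
\end{theorem}

The last statement covers all proper minor-closed classes, as these have bounded degeneracy. Our main theorem shows that its exponent is asymptotically best possible, even for graphs of treewidth $d$. Let $N^{\rm tw}_d(n)$, $N^{\rm deg}_d(n)$ and $N^{\rm minor}_d(n)$ be the minimum order of a $\mathcal T_n$-universal graph that has treewidth at most $d$, is $d$-degenerate, and is $K_{d+2}$-minor-free, respectively.

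\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $d_0$ such that the following holds for all integers $d,n$ with $d_0\le d\le\ln n$. If $N$ is any of $N^{\rm tw}_d(n)$, $N^{\rm deg}_d(n)$ and $N^{\rm minor}_d(n)$, then
\[
\frac1e\, n^{1+(1-\varepsilon)/d}\le N\le \frac1e\, n^{1+(1+\varepsilon)/d}.
\]
\end{theorem}

The factor $1/e$ matters when $d$ is proportional to $\ln n$. For instance, $d=\lfloor\ln n\rfloor$ gives a $\mathcal T_n$-universal graph with $(1+o(1))n$ vertices and treewidth at most $\ln n$. Such a graph also has an asymptotically optimal number of edges.

\section{Preliminaries}\label{sec:prelim}

We write $|G|$ for the number of vertices of $G$ and $N(u)$ for the neighborhood of a vertex $u$. For disjoint vertex sets $U$ and $A$, we write $e(U)$ for the number of edges inside $U$, and $e(U,A)$ for the number of edges between $U$ and $A$. Let $y^+=\max\{y,0\}$ and $H_r=\sum_{j\in[r]}1/j$.

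A graph is {\bf $d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$. A {\bf tree-decomposition} of $G$ assigns a {\bf bag} $W_u\subseteq V(G)$ to each node $u$ of a tree. Every edge must lie in a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The {\bf treewidth} of $G$ is the least $d$ for which there is a tree-decomposition with bags of size at most $d+1$. Graphs of treewidth at most $d$ are $d$-degenerate and $K_{d+2}$-minor-free, so
\begin{equation}\label{eq:compare}
\max\{N^{\rm deg}_d(n),N^{\rm minor}_d(n)\}\le N^{\rm tw}_d(n).
\end{equation}

In a rooted forest $F$, the {\bf level} of a vertex is its distance from the root of its component, and a {\bf leaf} is a vertex without children. We write $F_v$ for the subtree formed by $v$ and its descendants. The {\bf top} of a subtree is its vertex of least level. Given vertex weights $w$, we write $w(S)$ for the total weight of a set or subgraph $S$.

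Our construction needs two lemmas. The first divides a weighted forest into $K$ parts with high precision.

\begin{lemma}\label{lem:split}
Let $K\ge2$ be an integer, let $0<\delta<1$ and $m>0$, and let $F$ be a rooted forest with positive vertex weights such that $w(F)\le m$. Then $V(F)$ has a partition into possibly empty sets $S_0,\dots,S_K$, $Z_1,\dots,Z_{K-1}$, $V_1,\dots,V_K$, and there are $p_0,\dots,p_K\in[0,1]$, such that the following hold for all $c\in[K]$. Here $Z_0=Z_K=\emptyset$ and $\mu=(w(F)-w(S_0)+\delta m)/K$.
\begin{enumerate}[label=\upshape\textbf{S\arabic*}]
\item\label{S1} $|S_0|\le K\ln(1+1/\delta)$, $|S_c|\le 1+\log_2(K/\delta)$ and $|Z_c|\le1$.
\item\label{S2} Every vertex outside $S_0$ has weight at most $\mu$, and no edge joins two of the sets $V_1,\dots,V_K$.
\item\label{S3} $w(V_c)+P_c\le(1+\delta)\mu$, where $P_c=w(S_c)+(1-p_{c-1})w(Z_{c-1})+p_c\,w(Z_c)$.
\end{enumerate}
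\end{lemma}
\begin{proof}
Start with $S_0=\emptyset$. As long as some vertex outside $S_0$ has weight greater than the current value of $\mu$, add it to $S_0$. Each step multiplies $\mu$ by less than $1-1/K$, while $K\mu$ always lies between $\delta m$ and $(1+\delta)m$. This gives the bounds on $|S_0|$ and on the remaining weights.

Let $F'=F-S_0$, with each component rooted at its top. List its vertices in depth-first preorder, visiting the children of each vertex in nondecreasing order of the weights of their subtrees. In this order, give the vertices consecutive intervals of the form $[s,s+w(v))$, starting at $0$. All intervals lie in $[0,K\mu)$, and each subtree $F'_v$ occupies an interval of length $w(F'_v)$.

For $c\in[K-1]$, let $Z_c$ consist of the vertex whose interval contains $c\mu$, if there is one, and let $p_c$ be the fraction of this interval to the left of $c\mu$. The remaining $p_c$ are arbitrary. The sets $Z_c$ are disjoint, as all weights in $F'$ are at most $\mu$. The interval of any other vertex lies in $[(c-1)\mu,c\mu)$ for a unique $c\in[K]$, which we call its class. Let $S_c$ be the set of vertices $v$ of class $c$ that satisfy $w(F'_v)>\delta\mu$ and have a child of class greater than $c$.

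Suppose that $v\in S_c$, and let $v''$ be such a child. Then the vertex in $Z_c$ lies in $F'_{v'}$ for a child $v'$ of $v$ that precedes $v''$, so $w(F'_{v'})\le w(F'_v)/2$. Thus $S_c$ consists of ancestors of one vertex, and the subtree weight at least halves from each member of $S_c$ to the next. These weights lie between $\delta\mu$ and $K\mu$, which proves \ref{S1}.

Delete all the sets $S_c$ and $Z_c$, and let $V_c$ be the union of the remaining components whose top has class $c$. Then \ref{S2} holds. Suppose that $v\in V_c$ does not have class $c$. The path from the top of its component to $v$ contains a vertex $v'$ of class $c$ followed by a child of greater class. As $v'\notin S_c$, we have $w(F'_{v'})\le\delta\mu$. Hence the intervals of all vertices of $V_c$ lie in $[(c-1)\mu,(c+\delta)\mu)$. So do the intervals and parts of intervals counted by $P_c$. All of these are disjoint, and \ref{S3} follows.
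\end{proof}

The second lemma spreads a sorted list of demands almost evenly, using a sparse pattern fixed in advance. It is a variant of an allocation lemma of He, Salia and Tompkins \cite[Lemma~5]{HST}, and it uses their reduction to demands that are constant on an initial segment. The random pattern below is the one from reservoir sampling and consistent hashing \cite{LV}. It provides the concentration property \ref{A1}.

\begin{lemma}\label{lem:alloc}
Let $r\in\mathbb N$ and $0<\delta<1$, and let $X$ be a finite set with $|X|\ge4r\delta^{-2}\ln(2r)$. Then there are sets $J_x\subseteq[r]$, for $x\in X$, with the following properties.
\begin{enumerate}[label=\upshape\textbf{A\arabic*}]
\item\label{A1} $\sum_{x\in X}(|J_x|-H_r)^+\le2\sqrt{H_r}\,|X|$.
\item\label{A2} For all $y_1\ge\dots\ge y_r\ge0$, each amount $y_j$ can be divided among the elements $x$ with $j\in J_x$ so that every $x\in X$ receives at most $(y_1+\dots+y_r)/((1-\delta)|X|)$ in total.
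\end{enumerate}
\end{lemma}
\begin{proof}
Put $j$ into $J_x$ with probability $1/j$, independently for all $j$ and $x$. Then $|J_x|$ has mean $H_r$ and variance at most $H_r$, so $(|J_x|-H_r)^+$ has mean at most $\sqrt{H_r}$. By Markov's inequality, \ref{A1} fails with probability at most $1/2$.

For $j\le k\le r$, let $X_{j,k}=\{x:\max(J_x\cap[k])=j\}$. A given $x$ lies in $X_{j,k}$ with probability $\frac1j\prod_{i=j+1}^k(1-\frac1i)=\frac1k$. By Chernoff's bound, the probability that $|X_{j,k}|<(1-\delta)|X|/k$ for some $j,k$ is at most $r^2\exp(-\delta^2|X|/(2r))\le1/4$. Fix an outcome in which neither failure occurs.

Let $y_{r+1}=0$. For all $j\le k$, spread the part $y_k-y_{k+1}$ of $y_j$ evenly over $X_{j,k}$. For each $k$, the sets $X_{1,k},\dots,X_{k,k}$ are disjoint. Hence every $x$ receives at most $\sum_k k(y_k-y_{k+1})/((1-\delta)|X|)$, which is the bound in \ref{A2}.
\end{proof}

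\subsection{Proof overview}

For the lower bound, suppose that a vertex set $S$ can hold the leaves of every rooted tree with $x$ leaves. Then the vertices with at least $k$ neighbors in $S$ can hold the leaves of every rooted tree with $x/k$ leaves. In a $d$-degenerate graph, the sizes of these sets for $k>d$ add up to at most $d|S|$. This leads to the equation $\sum_{k>d}k^{-\alpha}=d$ for the exponent, whose solution is $\alpha=1+(1+o(1))/d$.

For the upper bound, we repeatedly split the given tree into $K\approx\sqrt d$ parts, embedding $K^{1+o(1)}$ separating vertices at each step. After a bounded number of further steps, a separating vertex is needed only by small subtrees hanging from it. By Lemma~\ref{lem:alloc}, these subtrees can be distributed so that a typical part has to remember only about $\ln K$ separating vertices from each step. Once a part remembers about $d$ vertices, it must forget a fraction of about $(\ln K)/d$ of them per step. Different parts forget different vertices, and each small subtree avoids the parts that forget its parent. This increases the space required by a factor of about $1+(\ln K)/d$ per step. There are about $(\ln n)/\ln K$ steps, and the first $d/\ln K$ of them are almost free. So the total factor is about $\exp((\ln n)/d-1)$.

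The lower bounds are proved in Section~\ref{sec:lower}. In Section~\ref{sec:universal} we define a family of graphs and prove that they are universal. In Section~\ref{sec:construction} we choose the parameters and finish the proof of Theorem~\ref{thm:main}. Section~\ref{sec:linear} treats universal graphs of linear order.

\section{A lower bound for sparse universal graphs}\label{sec:lower}

We use sparsity only through the following property.

\begin{definition}
For positive integers $a$ and $b$, a graph $G$ is {\bf $(a,b)$-sparse} if all sets $S,U\subseteq V(G)$, not necessarily disjoint, satisfy $\sum_{u\in U}|N(u)\cap S|\le a|S|+b|U|$.
\end{definition}

\begin{lemma}\label{lem:sparse}
Every $d$-degenerate graph is $(d,d)$-sparse, every planar graph is $(2,6)$-sparse, and every outerplanar graph is $(1,5)$-sparse. For large $d$, every $K_{d+2}$-minor-free graph is $(d,d^3)$-sparse.
\end{lemma}
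\begin{proof}
A $d$-degenerate graph has an orientation with out-degrees at most $d$. Among the adjacent pairs $(u,s)\in U\times S$, at most $d|U|$ are oriented from $u$ to $s$, and at most $d|S|$ are oriented from $s$ to $u$. This proves the first statement.

For the others, let $A=S\setminus U$ and $I=S\cap U$. Then
\begin{equation}\label{eq:three}
\sum_{u\in U}|N(u)\cap S|\le e(U,A)+e(U)+e(I).
\end{equation}
In a planar graph, Euler's formula bounds the right side by $2(|U|+|A|)+3|U|+3|I|\le2|S|+6|U|$. In an outerplanar graph, the bipartite graph between $U$ and $A$ remains planar and bipartite when we add a vertex adjacent to all of $A$. Hence $e(U,A)\le|A|+2|U|$, and the right side of \eqref{eq:three} is at most $|A|+4|U|+2|I|\le|S|+5|U|$.

For the last statement, we use a standard contraction argument. Kostochka \cite{Kos} and Thomason \cite{Tho} proved that there is $\kappa=O(d\sqrt{\ln d})$ such that every $K_{d+2}$-minor-free graph $H$ has at most $\kappa|H|$ edges. Start with the bipartite graph between $U$ and $A$, and go through the vertices of $A$. If the current vertex has two neighbors that are not yet adjacent, contract it into one of them. Each contraction adds an edge inside $U$, so the set $A'$ of contracted vertices has size at most $\kappa|U|$. Every vertex of $A\setminus A'$ forms a clique with its neighbors in a minor of $G$, so it has at most $d$ neighbors in $U$. Hence $e(U,A)\le d|A|+\kappa(|U|+|A'|)$. The right side of \eqref{eq:three} is therefore at most $d|S|+(\kappa^2+3\kappa)|U|$, and $\kappa^2+3\kappa\le d^3$ for large $d$.
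\end{proof}

Fix an $(a,b)$-sparse $\mathcal T_n$-universal graph $G$ with $n\ge2(b+1)$, and let $\rho=b/(b+1)$. A rooted tree is {\bf bushy} if every vertex that is not a leaf has more than $b$ children. For real $x\ge1$, a set $S\subseteq V(G)$ is {\bf $x$-rich} if every bushy tree with at most $x$ leaves has an embedding into $G$ that maps all leaves into $S$. Let $g(x)$ be the minimum size of an $x$-rich set, with $g(x)=\infty$ if there is none.

The one-vertex tree shows that $g(x)\ge1$, and stars show that $g(x)\ge\lfloor x\rfloor\ge\rho x$ for $x\ge b+1$. A bushy tree with $p$ leaves has fewer than $p/b$ other vertices. So $V(G)$ is $\rho n$-rich, and
\begin{equation}\label{eq:order}
|G|\ge g(\rho n).
\end{equation}
The next lemma adapts an argument used for universal ordered trees by Fijalkow \cite{Fij} and by Czerwi\'nski, Daviaud, Fijalkow, Jurdzi\'nski, Lazi\'c and Parys \cite{CDFJLP}.

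\begin{lemma}\label{lem:rec}
For every $x\ge1$, we have $a\,g(x)\ge\sum_{b<k\le x}g(x/k)$.
\end{lemma}
\begin{proof}
Let $S$ be $x$-rich, and let $U_k$ be the set of vertices with at least $k$ neighbors in $S$. Suppose that $b<k\le x$, and take a bushy tree with at most $x/k$ leaves. Giving each leaf $k$ children produces a bushy tree with at most $x$ leaves. An embedding of the new tree with its leaves in $S$ maps the old leaves into $U_k$. Thus $U_k$ is $(x/k)$-rich, and
\[
\sum_{b<k\le x}g(x/k)\le\sum_{k>b}|U_k|=\sum_{u\in U_{b+1}}\big(|N(u)\cap S|-b\big)\le a|S|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:solve}
With $\beta=\ln(b+1)$, we have $|G|\ge\rho^3n\exp\big(\frac{\ln n-2\beta}{a+\beta}-1\big)$.
\end{lemma}
\begin{proof}
Let $\theta=1/(a+\beta)$, $s_0=2\beta+1/\theta$ and $\psi(s)=\max\{1,e^{\theta(s-s_0)}\}$. We show by induction on $\lfloor x\rfloor$ that $g(x)\ge\rho x\,\psi(\ln x)$ for all $x\ge b+1$. This is already known when $\ln x\le s_0$, so let $s=\ln x>s_0$. The function $k\mapsto\psi(s-\ln k)/k$ is decreasing. Hence Lemma~\ref{lem:rec} and the induction hypothesis give
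\[
a\,g(x)\ge\rho x\sum_{b+1\le k\le x/(b+1)}\frac{\psi(s-\ln k)}{k}\ge\rho x\int_\beta^{s-\beta}\psi(y)\,dy.
\]
We have $\psi(y)\ge e^{-\theta\beta}\psi(y+\beta)$ and $e^{-\theta\beta}\ge1-\theta\beta=a\theta$. So the integral is at least
\[
a\theta\int_{2\beta}^{s}\psi(y)\,dy=a\theta\Big(s_0-2\beta+\frac{\psi(s)-1}{\theta}\Big)=a\,\psi(s).
\]
This completes the induction. The lemma follows from \eqref{eq:order}, as $\rho^\theta\ge\rho$ and $\theta s_0=1+2\beta\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The statement on $d$-degenerate graphs is Lemma~\ref{lem:solve} with $a=b=d$. For the other two, suppose that $\alpha>1$ satisfies $\sum_{k>b}k^{-\alpha}>a$, and choose $k_0$ with $\sum_{b<k\le k_0}k^{-\alpha}\ge a$. The inequality $g(x)\ge(x/k_0)^\alpha$ is trivial for $1\le x\le k_0$, and Lemma~\ref{lem:rec} extends it to all $x\ge1$ by induction. By \eqref{eq:order}, we get $|G|=\Omega(n^\alpha)$. Convexity gives $\sum_{k\ge j}k^{-\alpha}\ge\int_j^\infty y^{-\alpha}\,dy+\frac12j^{-\alpha}$, so
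\[
\sum_{k\ge7}k^{-1.29}\ge7^{-0.29}\Big(\frac1{0.29}+\frac1{14}\Big)>2.001
\quad\text{and}\quad
\sum_{k\ge6}k^{-1.45}\ge6^{-0.45}\Big(\frac1{0.45}+\frac1{12}\Big)>1.02.
\]
Lemma~\ref{lem:sparse} now yields the planar and outerplanar bounds.
\end{proof}

We also obtain the lower bound in Theorem~\ref{thm:main}. Let $d$ be large and $\ln n\ge d$. All three classes in the theorem consist of $(d,d^3)$-sparse graphs. For these parameters, $\beta\le4\ln d$ and $\rho^3\ge\exp(-3/d^3)$. So Lemma~\ref{lem:solve} gives
\begin{equation}\label{eq:lower}
\ln\frac Nn\ge\Big(1-O\Big(\frac{\ln d}{d}\Big)\Big)\frac{\ln n}{d}-1.
\end{equation}

\section{Universality of $G(n,K,\mathbf D)$}\label{sec:universal}

Throughout this section, $K$ is a sufficiently large integer and $n>K^{3/2}$. We put
\[
\ell=\lfloor\ln K\rfloor,\quad L=12,\quad M=24,\quad \delta=K^{-4},\quad \sigma=K^{-18},\quad \eta=K^{-23}.
\]
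Let $\mathbf D=(D_0,D_1,\dots)$ be a sequence of integers satisfying
\begin{equation}\label{eq:D}
K^{3/2}\le D_t\le K^2\quad\text{and}\quad 0\le D_{t+1}-D_t\le\ell\qquad\text{for all }t\ge0.
\end{equation}
Set $\Lambda_0=n$, and define
\begin{equation}\label{eq:param}
\lambda_t=\frac{\ell-(D_{t+1}-D_t)+4\sqrt\ell}{D_t},\qquad
\Lambda_{t+1}=\frac{\Lambda_t}{1-\lambda_t-6L\delta},\qquad
m_i=\frac{\Lambda_{\lfloor i/L\rfloor+1}}{K^i}.
\end{equation}
Then $K^{-2}\le\lambda_t\le K^{-1}$. Hence $n\le m_0\le2n$ and $m_i/K\le m_{i+1}\le2m_i/K$. Let $h\ge1$ be the least integer with $m_h\le K^{3/2}$, so that $m_h>K^{1/2}$.

Take the complete $K$-ary tree whose leaves are on level $h$. We call its vertices {\bf nodes}. For a node $u$ on level at most $h-L$, let $X(u)$ be the set of its $K^L$ descendants that are $L$ levels below it. Let $X_c(u)\subseteq X(u)$ consist of those below the $c$-th child of $u$.

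\begin{definition}\label{def:G}
The graph $G=G(n,K,\mathbf D)$ is defined as follows.
\begin{enumerate}[label=\upshape\textbf{G\arabic*}]
\item\label{G1} The vertex set is a disjoint union of sets $Q_u$, one for each node $u$. If $u$ is on level $h$, then $|Q_u|=\lfloor m_h\rfloor$. Otherwise, $Q_u$ consists of a {\bf main list} of $5K\ell$ vertices, $K$ {\bf side lists} of $8\ell$ vertices each, and vertices $z_{u,1},\dots,z_{u,K-1}$.
\item\label{G2} For each node $u$ on level at most $h-L$, apply Lemma~\ref{lem:alloc} to the main list with $X=X(u)$, and to the $c$-th side list with $X=X_c(u)$ for each $c\in[K]$. Here a list of length $r$ is identified with $[r]$. For $x\in X_c(u)$, let $J(x)\subseteq Q_u$ consist of the two sets assigned to $x$, together with those of $z_{u,c-1}$ and $z_{u,c}$ that exist.
\item\label{G3} Each node $u$ on level $i$ has an array of $D_t$ cells, where $t=\lfloor i/L\rfloor$. A cell is empty or holds one vertex, and $A_u$ is the set of vertices in the array. On levels below $L$, all cells are empty. For $x\in X(u)$, copy the array of $u$, append $D_{t+1}-D_t$ empty cells, and write in the vertices of $J(x)$. The new cells are filled first, and any remaining vertices overwrite old cells. The old cells are used in cyclic order, and each $x\in X(u)$ continues where the previous member of $X(u)$ stopped.
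\item\label{G4} If $u_0,\dots,u_i=u$ is the path from the root to a node $u$, let
\[
W_u=\bigcup_{j=(i-M)^+}^{i}\big(Q_{u_j}\cup A_{u_j}\big).
\]
Two vertices are adjacent if they lie in a common set $W_u$.
\end{enumerate}
\end{definition}

Every $Q_u$ has at most $K^{3/2}$ vertices. Since $|X_c(u)|=K^{11}$, Lemma~\ref{lem:alloc} does apply in \ref{G2}. Since $|J(x)|\le D_t$, no cell of an array is overwritten twice in \ref{G3}. Thus
\begin{equation}\label{eq:inherit}
J(x)\subseteq A_x\subseteq A_u\cup Q_u\qquad\text{for all }x\in X(u).
\end{equation}
We have $H_{5K\ell}=\ell+O(\ln\ell)$ and $H_{8\ell}=O(\ln\ell)$. So \ref{A1} shows that the average of $(|J(x)|-\ell)^+$ over $x\in X(u)$ is at most $3\sqrt\ell$. The total number of cells overwritten in the arrays of $X(u)$ is therefore at most $(\ell-(D_{t+1}-D_t)+3\sqrt\ell)K^L$. By the cyclic rule, each of the $D_t$ positions is overwritten at most $\lambda_tK^L$ times. In other words,
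\begin{equation}\label{eq:survive}
\text{each vertex of $A_u$ lies in $A_x$ for at least $(1-\lambda_t)K^L$ nodes $x\in X(u)$.}
\end{equation}

\begin{lemma}\label{lem:universal}
The graph $G(n,K,\mathbf D)$ is $\mathcal T_n$-universal.
\end{lemma}
\begin{proof}
Let $T$ be an $n$-vertex tree with an arbitrary root. A vertex $v$ is {\bf $i$-large} if $|T_v|>\sigma m_i$, and {\bf $i$-small} otherwise. The root is $0$-large, and every $i$-large vertex is $(i+1)$-large. If $v$ is $i$-small and its parent is $i$-large, then we call $T_v$ an {\bf $i$-twig}, and the parent is its {\bf owner}. If $h-L<i\le h$, then $\sigma m_i\le\sigma K^Lm_h<1$, so there are no $i$-small vertices.

We process the nodes level by level. Each node $u$ receives a set $C_u\subseteq V(T)$, and the root node receives $V(T)$. A node $u$ on level $i$ embeds some $i$-large vertices of $C_u$ into $Q_u$. It sends each component of the rest either to one of its children or to a node of $X(u)$.

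As in the construction of Bhatt, Chung, Leighton and Rosenberg \cite{BCLR}, certain neighbors of an embedded vertex have to be embedded within a few levels. To enforce this, we give each of them a {\bf token}, which is an additional weight that it keeps until it is embedded. Only $i$-large vertices get tokens on level $i$. The {\bf load} of a vertex set is its size plus the total value of its tokens, and $\load(u)$ is the load of $C_u$. We maintain the following for every node $u$, where $i$ is its level.
\begin{enumerate}[label=\upshape\textbf{E\arabic*}]
\item\label{E1} $C_u$ is a union of components of the forest obtained from $T$ by deleting the vertices embedded on levels less than $i$.
\item\label{E2} If such a component comes from the parent of $u$, then its top is $i$-large, and each of its vertices with an embedded neighbor has a token.
\item\label{E3} If it comes from level $i-L$, then it is a subtree $T_v$ without tokens, and the parent of $v$ is embedded in $A_u$.
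\item\label{E4} $\load(u)\le m_i$.
\end{enumerate}
These hold at the root. A node on level $h$ embeds all of $C_u$ into $Q_u$, which is possible by \ref{E4}. Now let $u$ be on level $i<h$, let $t=\lfloor i/L\rfloor$, and assume \ref{E1}--\ref{E4} on all levels up to $i$.

\medskip\noindent{\bf Step 1. Splitting.}
Let $F$ be the forest induced by the $i$-large vertices of $C_u$. All vertices embedded so far are $i$-large, so by \ref{E1} the rest of $C_u$ is a disjoint union of $i$-twigs. We call such a twig {\bf old} if its owner is already embedded. An old twig is a component with an $i$-small top, so its owner is embedded in $A_u$ by \ref{E2} and \ref{E3}. The owners of the other twigs lie in $F$.

For $v\in V(F)$, let $w(v)$ be the load of the set consisting of $v$ and its twigs. If $Y$ is the total order of the old twigs in $C_u$, then
\[
\load(u)=w(F)+Y.
\]
Apply Lemma~\ref{lem:split} to $F$ with $m=m_i$. By \ref{S1}, we have $|S_0|\le5K\ell$ and $|S_c|\le8\ell$ for $c\in[K]$. Sort each of these sets so that the total order of the twigs owned by a vertex is nonincreasing. In this order, embed $S_0$ into an initial segment of the main list of $u$, and $S_c$ into an initial segment of the $c$-th side list. Embed the vertex of $Z_c$, if any, on $z_{u,c}$.

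\medskip\noindent{\bf Step 2. Sending to the children.}
Let $V=V_1\cup\dots\cup V_K$. Give a token of value $\eta m_i$ to each vertex of $V$ that now has an embedded neighbor but has no token. Then send $V_c$, together with the twigs owned by its vertices, to the $c$-th child of $u$. By \ref{S2}, these components satisfy \ref{E1} and \ref{E2}.

\begin{claim}\label{cl:token}
A vertex that gets a token on level $j$ is embedded on a level at most $j+M$.
\end{claim}
\begin{proof}
This is clear if $j+M\ge h$. Otherwise, note that the vertex is large and is passed from parent to child until it is embedded. If it reaches level $j+M$, then its weight there exceeds $\eta m_j>(2/K)^Mm_j\ge m_{j+M}$. This is more than the value of $\mu$ on that level, so the vertex belongs to $S_0$ by \ref{S2}.
\end{proof}

The proof of this claim involves only the levels up to $j+M$, so we may use it during the induction.

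\begin{claim}\label{cl:few}
The tokens issued by $u$ have total value at most $2\delta m_i/K$.
\end{claim}
\begin{proof}
Suppose that $v\in V$ has a child that was embedded on level $j\le i$. The node that embedded this child also received $v$, so it is $u$ or an ancestor of $u$. Since $v$ is $j$-large, it got a token on a level at most $j$. As $v$ is still not embedded, Claim~\ref{cl:token} gives $j>i-M$. Hence at most $MK^{3/2}$ vertices of $V$ have an embedded child.

A vertex of $V$ with an embedded parent is the top of a component of $F[V]$. In each component, choose a vertex $v$ with no child in $V$. Either $v$ has an embedded child, or all its children are $i$-small. In the second case, the subtrees $T_v$ are disjoint, lie in $C_u$, and have more than $\sigma m_i$ vertices each. Thus $F[V]$ has at most $MK^{3/2}+1/\sigma$ components. Altogether, $u$ issues at most $2MK^{3/2}+1/\sigma\le2/\sigma$ tokens, and $2\eta/\sigma=2\delta/K$.
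\end{proof}

Consequently, the load $\alpha$ that $u$ sends to its $c$-th child satisfies
\begin{equation}\label{eq:alpha}
K\alpha\le Kw(V_c)+2\delta m_i.
\end{equation}

\medskip\noindent{\bf Step 3. Sending to $X(u)$.}
It remains to send the twigs in $C_u$ whose owners are embedded. There are none if $i>h-L$, so assume $i\le h-L$. The {\bf demand} of an owner is the total order of its twigs in $C_u$. We first divide the demands fractionally among the nodes of $X(u)$.
\begin{itemize}
\item The demand of an owner of old twigs is spread evenly over the nodes $x$ for which $A_x$ contains its image.
\item The demands of $S_0$ are divided among $X(u)$, and those of $S_c$ among $X_c(u)$, as in \ref{A2}.
\item For the vertex of $Z_c$, a fraction $p_c$ of the demand is spread evenly over $X_c(u)$, and the rest evenly over $X_{c+1}(u)$.
\end{itemize}
By \eqref{eq:inherit}, a node $x$ gets a positive share only from owners embedded in $A_x$. The demand of a vertex of $F$ is at most its weight, and $\delta\le\lambda_t$. So by \eqref{eq:survive} and \ref{A2}, the shares of a node $x\in X_c(u)$ add up to at most
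\[
\frac{Y+w(S_0)+KP_c}{(1-\lambda_t)K^L}.
\]
For each owner, go through the nodes with a positive share. Send whole twigs to the current node until its share is reached or no twigs remain. This sends all the twigs, and they satisfy \ref{E1} and \ref{E3} on arrival. Each share is exceeded by at most $\sigma m_i$, and $x$ has at most $|A_x|\le K^2$ positive shares. Since $K^{L+2}\sigma=\delta$, the load $\gamma$ that $u$ sends to $x\in X_c(u)$ satisfies
\begin{equation}\label{eq:gamma}
(1-\lambda_t)K^L\gamma\le Y+w(S_0)+KP_c+\delta m_i.
\end{equation}
For $i>h-L$ we put $\gamma=0$, and \eqref{eq:gamma} still holds. Adding \eqref{eq:alpha} and \eqref{eq:gamma} and using \ref{S3}, we obtain
\begin{align}
K\alpha+(1-\lambda_t)K^L\gamma
&\le Y+w(S_0)+(1+\delta)\big(w(F)-w(S_0)+\delta m_i\big)+3\delta m_i\notag\\
&\le\load(u)+6\delta m_i.\label{eq:step}
\end{align}

\medskip\noindent{\bf Step 4. The loads on level $i+1$.}
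Fix a path $u_0,\dots,u_h$ from the root to a leaf. For $0\le j\le i$, let $\alpha_j$ be $K^{j+1}$ times the load sent from $u_j$ to $u_{j+1}$. Let $\gamma_j$ be $K^{j+L}$ times the load sent from $u_j$ to $u_{j+L}$. Put $\alpha_{-1}=n$, and put $\gamma_j=0$ if $j<0$ or $j>h-L$. For $0\le j\le i+1$, we have
\[
K^j\load(u_j)=\alpha_{j-1}+\gamma_{j-L}\le\Phi_j,\qquad\text{where }\ \Phi_j=\alpha_{j-1}+\gamma_{j-L}+\dots+\gamma_{j-1}.
\]
For $j\le i$ and $s=\lfloor j/L\rfloor$, multiplying \eqref{eq:step} for the node $u_j$ by $K^j$ gives
\begin{equation}\label{eq:phi}
\Phi_{j+1}\le\Phi_j+\lambda_s\gamma_j+6\delta\Lambda_{s+1}.
\end{equation}
We show by induction that $\Phi_j\le\Lambda_{\lceil j/L\rceil}$ for all $j\le i+1$. We have $\Phi_0=n=\Lambda_0$. If $sL<j\le(s+1)L$, then $\gamma_{sL}+\dots+\gamma_{j-1}\le\Phi_j$. So summing \eqref{eq:phi} over the levels $sL,\dots,j-1$ and using \eqref{eq:param} gives
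\[
(1-\lambda_s)\Phi_j\le\Phi_{sL}+6L\delta\Lambda_{s+1}\le\Lambda_s+6L\delta\Lambda_{s+1}=(1-\lambda_s)\Lambda_{s+1},
\]
as required. In particular, $\load(u_{i+1})\le m_{i+1}$. Hence \ref{E1}--\ref{E4} hold on level $i+1$.

\medskip
The process therefore ends with an injective map $\phi:V(T)\to V(G)$. It remains to check the edges. Let $vv'$ be an edge of $T$, where $v$ is embedded on level $j$, and $v'$ is embedded by a node $u$ on level $i\ge j$. Let $u_0,\dots,u_i$ be the path from the root to $u$. By \ref{E1}, the node that embedded $v$ also received $v'$, so it is $u_j$.

Suppose that $v'$ is $j$-large. Then either $i=j$, or $v'$ got a token on a level at most $j$. By Claim~\ref{cl:token} we have $i\le j+M$, so $\phi(v)\in Q_{u_j}\subseteq W_u$.

Otherwise, $T_{v'}$ is a $j$-twig owned by $v$. It moves down $L$ levels at a time, until it arrives on a level $j'$ for which $v'$ is $j'$-large. By \ref{E3}, we have $\phi(v)\in A_{u_{j'}}$. On level $j'$, the vertex $v'$ is embedded or gets a token. Hence $i\le j'+M$, and again $\phi(v)\in W_u$.

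In both cases, $\phi(v)$ and $\phi(v')$ lie in $W_u$, so they are adjacent.
\end{proof}

\section{A construction of treewidth at most $d$}\label{sec:construction}

We now prove the upper bound in Theorem~\ref{thm:main}. Let $d$ be large, and let $y=(\ln n)/d\ge1$. In this section, asymptotic notation refers to $d\to\infty$ and is uniform in $n$. Choose
\[
K=\lceil\sqrt d\,\rceil,\qquad
D=\Big\lfloor\frac{d-(M+1)K^{3/2}}{L}\Big\rfloor,\qquad
D_t=\min\big\{D,\ \lceil D\ell^{-1/4}\rceil+t\ell\big\}.
\]
Then $D=(1+o(1))d/L$, the conditions \eqref{eq:D} hold, and $n\ge e^d>K^{3/2}$. By Lemma~\ref{lem:universal}, the graph $G=G(n,K,\mathbf D)$ is $\mathcal T_n$-universal.

\begin{claim}\label{cl:tw}
The graph $G$ has treewidth at most $d$.
\end{claim}
\begin{proof}
We show that the sets $W_u$ form a tree-decomposition. They cover all vertices and edges by \ref{G4}. Let $u$ be a node other than the root. By \eqref{eq:inherit} and $L\le M$, the set $A_u$ lies in the bag of the parent of $u$. Hence so does $W_u\setminus Q_u$. As each vertex lies in exactly one set $Q_u$, the nodes whose bags contain it form a subtree.

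Now let $u_0,\dots,u_i=u$ be the path from the root to any node $u$, and let $j_0=(i-M)^+$. By \eqref{eq:inherit}, the sets $A_{u_j}$ with $j\ge j_0+L$ can be omitted from the union in \ref{G4}. Thus $|W_u|\le LD+(M+1)K^{3/2}\le d$.
\end{proof}

It remains to count the vertices. Let $\tau=\lfloor h/L\rfloor+1$, so that $K^hm_h=\Lambda_\tau$. There are at most $2K^{h-1}$ nodes on levels less than $h$, and each contributes at most $14K\ell$ vertices. Since $m_h>K^{1/2}$, we have
\begin{equation}\label{eq:vertices}
|G|\le K^hm_h+28\ell K^h=(1+o(1))\Lambda_\tau.
\end{equation}
From $1\le m_h\le2n(2/K)^h$ we get $h\le\ln(2n)/\ln(K/2)$, and therefore
\begin{equation}\label{eq:tau}
\frac{\tau\ell}{D}\le(1+o(1))y.
\end{equation}

We estimate the two parts of $\sum_{t<\tau}\lambda_t$ separately. By \eqref{eq:tau},
\[
\sum_{t<\tau}\frac{4\sqrt\ell}{D_t}\le4\ell^{-1/4}\cdot\frac{\tau\ell}{D}=o(y).
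\]
The quantity $\ell-(D_{t+1}-D_t)$ vanishes unless $D_t>D-\ell$, and its sum over $t<\tau$ is $(\tau\ell+D_0-D)^+$. Using \eqref{eq:tau}, $D_0=o(D)$ and $y\ge1$, we get
\[
\sum_{t<\tau}\frac{\ell-(D_{t+1}-D_t)}{D_t}\le\frac{(\tau\ell+D_0-D)^+}{D-\ell}\le y-1+o(y).
\]
Since $K^{-2}\le\lambda_t\le K^{-1}$ and $\delta=K^{-4}$, it follows from \eqref{eq:param} that
\[
\ln\frac{\Lambda_\tau}{n}=(1+o(1))\sum_{t<\tau}\lambda_t\le(1+o(1))y-1.
\]
Together with \eqref{eq:vertices} and Claim~\ref{cl:tw}, this gives
\[
N^{\rm tw}_d(n)\le|G|\le n\exp\Big((1+o(1))\frac{\ln n}{d}-1\Big).
\]
With \eqref{eq:compare} and \eqref{eq:lower}, this completes the proof of Theorem~\ref{thm:main}.\qed

\section{Universal graphs of linear order}\label{sec:linear}

One can also fix the number of vertices and ask how sparse a universal graph can be. The {\bf Hadwiger number} of a graph is the order of its largest complete minor.

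\begin{theorem}\label{thm:linear}
Fix $C>1$. Among the $\mathcal T_n$-universal graphs with at most $Cn$ vertices, the minimum treewidth, the minimum degeneracy and the minimum Hadwiger number are all
\[
(1+o(1))\frac{\ln n}{1+\ln C}.
\]
\end{theorem}
\begin{proof}
Fix $0<\varepsilon<\min\{\frac12,\ln C\}$, and let $n$ be large. For $d=\lceil(1+\varepsilon)\ln n/(1+\ln C)\rceil$ we have $d\le\ln n$, and the upper bound in Theorem~\ref{thm:main} is at most $Cn$. For $d=\lfloor(1-2\varepsilon)\ln n/(1+\ln C)\rfloor$, the lower bound in Theorem~\ref{thm:main} exceeds $Cn$. As $\varepsilon$ can be arbitrarily small, the result follows.
\end{proof}

Theorem~\ref{thm:main} determines the optimal exponent only asymptotically as $d$ grows. We do not know its exact value for any fixed $d\ge2$, nor for planar graphs, where Theorem~\ref{thm:fixed} and \eqref{eq:known} give
\[
\Omega(n^{1.29})\le p(n)\le O(n^{2.624}).
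\]
Our lower bound uses only trees in which every vertex other than a leaf has many children, and it uses planarity only through edge counts. Trees with long paths of prescribed lengths may force a larger exponent.

\begin{problem}
Does $\ln p(n)/\ln n$ converge, and if so, what is its limit?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AC} N.~Alon and M.~Capalbo. Sparse universal graphs for bounded-degree graphs. \emph{Random Structures \& Algorithms}, 31(2):123--133, 2007.

\bibitem{BEGHRW} P.~Bastide, L.~Esperet, C.~Groenland, C.~Hilaire, C.~Rambaud, and A.~Wesolek. Faithful universal graphs for minor-closed classes. arXiv:2504.19582, 2025.

\bibitem{BILOSW} H.~Bergold, V.~Ir\v{s}i\v{c}, R.~Lauff, J.~Orthaber, M.~Scheucher, and A.~Wesolek. Subgraph-universal planar graphs for trees. arXiv:2409.01678, 2024.

\bibitem{BCLR} S.~Bhatt, F.~Chung, F.~Leighton, and A.~Rosenberg. Universal graphs for bounded-degree trees and planar graphs. \emph{SIAM Journal on Discrete Mathematics}, 2(2):145--155, 1989.

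\bibitem{CG78} F.~Chung and R.~Graham. On graphs which contain all small trees. \emph{Journal of Combinatorial Theory, Series B}, 24:14--23, 1978.

\bibitem{CG83} F.~Chung and R.~Graham. On universal graphs for spanning trees. \emph{Journal of the London Mathematical Society}, s2-27(2):203--211, 1983.

\bibitem{CGC} F.~Chung, R.~Graham, and D.~Coppersmith. On trees containing all small trees. In \emph{The Theory and Applications of Graphs}. Wiley, 1981.

\bibitem{CDFJLP} W.~Czerwi\'nski, L.~Daviaud, N.~Fijalkow, M.~Jurdzi\'nski, R.~Lazi\'c, and P.~Parys. Universal trees grow inside separating automata: Quasi-polynomial lower bounds for parity games. In \emph{Proceedings of SODA}, 2019. arXiv:1807.10546.

\bibitem{DGJMMW} V.~Dujmovi\'c, C.~Gavoille, G.~Joret, P.~Micek, P.~Morin, and D.~Wood. You can have it all: Small sparse induced-universal graphs for minor-closed classes. arXiv:2611.14194, 2026.

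\bibitem{EJM} L.~Esperet, G.~Joret, and P.~Morin. Sparse universal graphs for planarity. \emph{Journal of the London Mathematical Society}, 108(4):1333--1357, 2023.

\bibitem{Fij} N.~Fijalkow. An optimal value iteration algorithm for parity games. arXiv:1801.09618, 2018.

\bibitem{FHT} F.~Frati, M.~Hoffmann, and C.~T\'oth. Universal geometric graphs. \emph{Combinatorics, Probability and Computing}, 32, 2023.

\bibitem{GL} M.~Gol'dberg and \'E.~Livshits. On minimal universal trees. \emph{Mathematical Notes}, 4:713--717, 1968.

\bibitem{GLST} E.~Gy\H{o}ri, B.~Li, N.~Salia, and C.~Tompkins. A note on universal graphs for spanning trees. \emph{Discrete Applied Mathematics}, 362:146--147, 2025.

\bibitem{HST} Z.~He, N.~Salia, and C.~Tompkins. Universal graphs for spanning trees. arXiv:2612.11535, 2026.

\bibitem{Kos} A.~Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica}, 4:307--316, 1984.

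\bibitem{LV} J.~Lamping and E.~Veach. A fast, minimal memory, consistent hash algorithm. arXiv:1406.2294, 2014.

\bibitem{Tho} A.~Thomason. An extremal function for contractions of graphs. \emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 95:261--265, 1984.

\end{thebibliography}

\end{document}
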